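# A short proof of the Fraïssé theorem for categories of metric structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Masumoto's theorem on the existence, uniqueness and characterization of Fraïssé limits of categories of metric structures without the hereditary property. We extend the Fraïssé distance from generating tuples to all tuples of all inductive limits. The admissible embeddings turn out to be exactly those that move no tuple in this distance, so the triangle inequality replaces the calculus of approximate isomorphisms. We also show that an assumption made tacitly in the original proof, that inductive limits exist, is necessary and does not follow from the stated axioms.

## 1. The theorem and its history

### Setting

An *$L$-structure* is a nonempty complete metric space with continuous interpretations of the function symbols and the real-valued predicate symbols of $L$. An *embedding* is an isometry that preserves the interpretations.

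Fix a nonempty category $\mathcal K$ of separable, finitely generated $L$-structures and some embeddings between them. The words *object* and *morphism* refer to $\mathcal K$. A *joint embedding* of two objects is a pair of morphisms from them into one object.

Tuples are finite and remember their ambient structure. We write $aa'$ for concatenation and $d(a,b)=\max_i d(a_i,b_i)$, which is $0$ for empty tuples. For $n$-tuples $a,b$ in objects $A,B$, put
$$\rho(a,b)=\inf\{d(fa,gb): (f,g)\text{ is a joint embedding of }A,B\}.$$

We assume three axioms throughout.

- **JEP.** Any two objects have a joint embedding.
- **NAP.** Given morphisms $g:A\to B$ and $g':A\to B'$, a tuple $a$ in $A$ and $\varepsilon>0$, there is a joint embedding $(p,q)$ of $B,B'$ with $d(pga,qg'a)<\varepsilon$.
- **WPP.** For each $n$, the generating $n$-tuples of objects form a $\rho$-separable space.

A *chain* is a sequence of morphisms $M_0\to M_1\to\cdots$, regarded as inclusions. The $M_k$ are its *stages*. We write $M$ both for the chain and for the completion of $\bigcup_k M_k$. An object is regarded as a constant chain. If the interpretations extend continuously to $M$, then $M$ is a *$\mathcal K$-structure*. Thus the existence of inductive limits is the following condition.

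- **(Lim)** Every chain is a $\mathcal K$-structure.

### Approximate isomorphisms

These definitions from [M] are needed to state the theorem in its original form. The construction in Section 2 does not use them.

Let $N,M$ be chains. An *approximate isometry* is a function $\varphi:N\times M\to[0,\infty]$ that satisfies the Katětov inequalities
$$\varphi(u,v)\le\varphi(u,v')+d(v,v'),\qquad d(v,v')\le\varphi(u,v)+\varphi(u,v'),$$
and their analogues in the first variable. An isometry $\iota:N\to M$ gives the example $\varphi_\iota(u,v)=d(\iota u,v)$. Approximate isometries carry the topology of pointwise convergence. We write $\psi\lhd\varphi$ if $\psi$ lies in the interior of $\{\chi:\chi\le\varphi\}$.

A *finite partial isomorphism* from an object $A$ to an object $C$ is a map $pz\mapsto qz$, where $z$ generates an object $Z$ and $p:Z\to A$, $q:Z\to C$ are morphisms. (As in [M], an object is identified with its image under a morphism.) Two finite partial isomorphisms $x\mapsto x'$ and $y\mapsto y'$, from stages of $N$ and $M$ to the same object $C$, define a *basic* approximate isometry
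$$\beta(u,v)=\inf_{i,j}\,\bigl[d(u,x_i)+d(x_i',y_j')+d(y_j,v)\bigr].\tag{1}$$

Let $\operatorname{Apx}_{\mathcal K}(N,M)$ be the closure of the set of approximate isometries that dominate a basic one. A member $\varphi$ of this set is *strict* if $\psi\lhd\varphi$ for some member $\psi$. An embedding $\iota:N\to M$ of $\mathcal K$-structures is *admissible* if $\varphi_\iota\in\operatorname{Apx}_{\mathcal K}(N,M)$.

### Statement

Consider the following conditions on a $\mathcal K$-structure $M$.

**(i)** $M$ is a *Fraïssé limit*: for every $\mathcal K$-structure $N$ and strict $\varphi\in\operatorname{Apx}_{\mathcal K}(N,M)$, some admissible $\iota:N\to M$ has $\varphi_\iota\lhd\varphi$.

**(ii)** The same holds for every object $N$.

**(iii)** For every object $A$ with generating tuple $a$, every strict $\varphi\in\operatorname{Apx}_{\mathcal K}(A,M)$ and every $\varepsilon>0$, some strict $\psi\lhd\varphi$ is $\varepsilon$-total on $a$. This means that $\inf_v\psi(a_i,v)\le\varepsilon$ for all $i$.

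**(iv)** $M$ is *universal*: every object embeds admissibly in $M$. It is also *approximately ultrahomogeneous*: for admissible embeddings $\iota,\eta$ of an object with generating tuple $a$ into $M$, and $\varepsilon>0$, some admissible automorphism $\alpha$ has $d(\alpha\iota a,\eta a)\le\varepsilon$.

**Theorem.** *Let $\mathcal K$ satisfy JEP, NAP and WPP.*

**(A)** *If (Lim) holds, then (i)–(iv) are equivalent, and a Fraïssé limit exists and is unique up to admissible isomorphism.*

**(B)** *If (Lim) fails, then no $\mathcal K$-structure satisfies (i), (ii) or (iv).*

Part (A) is Masumoto's theorem [M, Theorems 4.5 and 4.7]. He lists a fourth axiom, the Cauchy continuity property (CCP), and uses (Lim) without comment when he passes to "the $\mathcal K$-structure obtained from the inductive system".

Section 5 shows that (Lim) is exactly CCP for all tuples. It also shows that if CCP is required only for generating tuples, as is literally the case in [M], the existence statement is false. By (B), part (A) covers every category for which the conclusion of the original theorem is true.

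### Previous work

Metric Fraïssé theory is due to Schoretsanitis [S] and Ben Yaacov [BY], who treated hereditary classes using approximate isometries. Eagle et al. [E] stated a version without the hereditary property. Masumoto [M] observed that the proof of [BY] then breaks down at the composition of approximate isomorphisms, and repaired it by introducing admissibility.

His is the only proof I know in this generality, and later applications such as [JV] quote it. Kubiś [K] proves a related theorem for metric-enriched categories with a countable dominating subcategory; see also [BK, CV]. Vignati [V, §2] reports an unpublished simpler proof of the metric Fraïssé theorem by Tsankov. I have not seen that proof and cannot compare with it.

### What is new

The new step is to use $\rho$ on all tuples of all chains and to prove that an embedding $\iota$ is admissible exactly when $\rho(a,\iota a)=0$ for every $a$. Whether a tuple generates an object then no longer matters. This removes the main technical parts of [M].

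- Approximate isometries are never composed. The composition theorem [M, 3.3–3.5], proved by four amalgamations, a reduction to stages and a limit along nets, is replaced by the triangle inequality for $\rho$. That inequality is our only use of NAP.
- The construction of rational-valued approximate isometries [M, 2.5] and the criterion for checking a countable dense part [M, 4.6] are replaced by the fact that $\rho$ is Lipschitz.
- The back-and-forth runs on pairs of tuples, with one numerical invariant.

Part (B) and the counterexample also appear to be new.

The ingredients have precedents. On generating tuples, $\rho$ is Ben Yaacov's $d^{\mathcal K}$. On arbitrary tuples it is the analogue of the distance between Galois types in metric abstract elementary classes [HH]. Richness, defined below, is a variant of approximate saturation [BU] and of the extension property in [K]. Back-and-forth with summable errors is classical, and appears in both of those papers.

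The proof of the Theorem uses no result from the literature.

## 2. The construction

Call a map $\iota$ between chains *type-preserving* if $\rho(a,\iota a)=0$ for every tuple $a$, where $\rho$ is extended as follows.

**Lemma 1.** *For each $n$, the function $\rho$ extends to a pseudometric on the $n$-tuples of all chains, with these properties.*

(a) *$\rho(a,b)\le d(a,b)$ when $a,b$ lie in the same chain.*

(b) *Passing to corresponding subtuples does not increase $\rho$.*

(c) *$|d(a_i,a_j)-d(b_i,b_j)|\le2\rho(a,b)$.*

(d) *Morphisms and the inclusions $M_k\to M$ are type-preserving.*

(e) *There is a countable $\rho$-dense set $D_n$ consisting of tuples in objects.*

*Proof.* First consider tuples in objects. Here $\rho$ is symmetric, and finite by JEP. Let $(f,g)$ be a joint embedding of $A,B$, and $(g',h)$ one of $B,C$. For tuples $a,b,c$ in $A,B,C$, NAP gives $(p,q)$ with $d(pgb,qg'b)<\varepsilon$. Hence
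$$\rho(a,c)\le d(pfa,qhc)\le d(fa,gb)+\varepsilon+d(g'b,hc),$$
which proves the triangle inequality. Properties (a)–(c) are immediate from the definition. For a morphism $f$, the joint embedding $(f,\mathrm{id})$ shows that $\rho(a,fa)=0$.

So it does not matter in which stage of a chain a tuple is viewed. By (a), $\rho$ is $1$-Lipschitz in each argument, and it therefore extends by continuity to the completions. All the inequalities persist, and (d) holds by construction.

For (e), tuples in objects are dense by (a), and each is an initial segment of a generating tuple. By (b), we may take for $D_n$ the initial segments of length $n$ of the members of the countable dense sets given by WPP. ∎

Type-preserving maps are isometries by (c). They are closed under composition by the triangle inequality.

**Definition.** A chain $M$ is *rich* if the following holds. Whenever $aa'$ is a tuple in any chain, $b$ is a tuple in $M$ with $\rho(a,b)<r$, and $\delta>0$, there is a tuple $cc'$ in $M$ with
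$$d(b,c)<r\qquad\text{and}\qquad\rho(aa',cc')<\delta.$$

Since the inequalities are strict, it suffices to check this for $aa'$ in an object and $b$ in a stage.

**Lemma 2.** *A rich chain exists.*

*Proof.* Start with any object $M_0$, and choose a countable dense subset of each stage as it is built. A *task* consists of a tuple $xx'\in\bigcup_nD_n$, a tuple $y$ of the length of $x$ from the dense subset of some stage, and a rational $s>\rho(x,y)$. Each stage creates countably many tasks, so we can schedule them one per step and eventually treat them all.

To treat a task at the current stage $M_k$, let $A$ be the ambient object of $xx'$. The definition of $\rho$ gives a joint embedding $(f,g)$ of $A,M_k$ with $d(fx,gy)<s$. Take $g$ as the next map $M_k\to M_{k+1}$. In the resulting chain $M$, the tuple $cc'=f(xx')$ satisfies $d(y,c)<s$ and $\rho(xx',cc')=0$.

Now let $aa',b,r,\delta$ be as in the definition of richness. Choose a rational $s$ with $\rho(a,b)<s<r$. Then choose $xx'$ and $y$ so close to $aa'$ and $b$ that
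$$\rho(aa',xx')<\delta,\qquad\rho(x,y)<s,\qquad d(b,y)<r-s.$$
The tuple $cc'$ produced for this task is as required. ∎

**Lemma 3.** *Let $a$ be a tuple in a chain $N$, and $b$ a tuple in a rich chain $M$, with $\rho(a,b)<r$. Then some type-preserving $\iota:N\to M$ has $d(\iota a,b)<r$. If $N$ is also rich, $\iota$ can be chosen onto.*

*Proof.* Fix dense sequences in $N$ and $M$, and positive numbers $r_k$ with $r_0>\rho(a,b)$ and $\sum_k r_k<r$. Starting from $(a^0,b^0)=(a,b)$, we build tuples $a^k$ in $N$ and $b^k$ in $M$ with
$$\rho(a^k,b^k)<r_k.$$

In a *forth* step, $a^{k+1}$ is $a^k$ followed by the first $k$ terms of the dense sequence of $N$. Richness of $M$ gives $b^{k+1}$ with $\rho(a^{k+1},b^{k+1})<r_{k+1}$ and with initial segment within $r_k$ of $b^k$. A *back* step is the same with the sides exchanged. If $N$ is rich, alternate the two kinds of step. Otherwise use only forth steps.

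At step $k$ the old entries stay fixed on one side and move by less than $r_k$ on the other. So the $i$-th entries converge, to points $x_i\in N$ and $y_i\in M$. By Lemma 1(a,b), corresponding finite subtuples of $(x_i)$ and $(y_i)$ are at $\rho$-distance $0$.

An entry appended at step $k$ later moves by at most $\sum_{j>k}r_j$, which tends to $0$. Hence $(x_i)$ is dense in $N$, and in the alternating case $(y_i)$ is dense in $M$.

By Lemma 1(c), $x_i\mapsto y_i$ is well defined and extends to an isometry $\iota:N\to M$. It is type-preserving by Lemma 1(a). Its range is complete, so it is onto in the alternating case. Finally, for each coordinate $i$ of $a$,
$$d(\iota a_i,b_i)\le d(a_i,x_i)+d(y_i,b_i)\le\sum_k r_k<r.\qquad∎$$

**Lemma 4.** *Under (Lim), every type-preserving map is an embedding.*

*Proof.* Let $\theta(x)$ be either $P(x)$ for a predicate symbol $P$, or $d(F(x_1,\dots,x_n),x_{n+1})$ for a function symbol $F$. It suffices to show that $\rho(a,b)=0$ implies $\theta(a)=\theta(b)$.

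Choose tuples $c^k$ in stages, within $2^{-k}$ of $a$ for even $k$ and within $2^{-k}$ of $b$ for odd $k$. Then $\rho(c^k,c^{k+1})<2^{1-k}$. Applying the definition of $\rho$ repeatedly, we obtain a chain $C$ and images $e^k$ in $C_k$ of $c^k$ under morphisms, with $d(e^k,e^{k+1})<2^{1-k}$.

The tuples $e^k$ converge in $C$, so by (Lim) the numbers $\theta(e^k)=\theta(c^k)$ converge. The even terms tend to $\theta(a)$ and the odd terms to $\theta(b)$. ∎

## 3. Translation to approximate isomorphisms

Fix chains $N,M$. The letter $\beta$ always denotes a basic function, with $x,x',y,y',C$ as in (1). For tuples $a$ in $N$ and $b$ in $M$, write $\psi[a,b]=\max_i\psi(a_i,b_i)$. The next lemma does not assume (Lim).

**Lemma 5.**

(a) *If $\varepsilon>0$, $\chi\le\beta+\varepsilon/2$ and $\beta+\varepsilon\le\varphi$, then $\chi\lhd\varphi$. An approximate isometry is strict if and only if it dominates some $\beta+\varepsilon$ with $\varepsilon>0$.*

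(b) *Let $g:M\to U$ be type-preserving, with $U$ rich. For any $\beta$ and $\varepsilon>0$, some type-preserving $f:N\to U$ has $d(fu,gv)\le\beta(u,v)+\varepsilon$ for all $u,v$.*

(c) *$\rho(a,b)=\inf_\beta\beta[a,b]=\inf\{\psi[a,b]:\psi\in\operatorname{Apx}_{\mathcal K}(N,M)\}$.*

(d) *An isometry $\iota:N\to M$ is type-preserving if and only if $\varphi_\iota\in\operatorname{Apx}_{\mathcal K}(N,M)$. In that case $\varphi_\iota$ is a limit of strict functions.*

*Proof.* (a) The finitely many conditions $\chi'(x_i,y_j)<d(x_i',y_j')+\varepsilon$ define an open neighbourhood of $\chi$. Its members are $1$-Lipschitz in each variable, so they are at most $\beta+\varepsilon$. Thus $\chi\lhd\varphi$. Taking $\chi=\beta$ shows that every $\varphi\ge\beta+\varepsilon$ is strict.

Conversely, let $\varphi$ be strict. The open set $\{\chi:\chi\lhd\varphi\}$ meets $\operatorname{Apx}_{\mathcal K}(N,M)$, so it contains some $\chi$ that dominates a basic $\beta$. It then contains $\chi+\varepsilon$ for small $\varepsilon>0$. Hence $\beta+\varepsilon\le\varphi$.

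(b) By Lemma 1(d), $\rho(x,x')=\rho(y,y')=0$. Lemma 3 therefore gives a type-preserving $h:C\to U$ with $d(hy',gy)<\varepsilon/2$, and then a type-preserving $f:N\to U$ with $d(fx,hx')<\varepsilon/2$. For all $i,j$,
$$d(fu,gv)\le d(u,x_i)+\tfrac\varepsilon2+d(x_i',y_j')+\tfrac\varepsilon2+d(y_j,v).$$

(c) A map $g$ as in (b) exists by Lemma 2 and by Lemma 3 with empty tuples. So
$$\rho(a,b)=\rho(fa,gb)\le d(fa,gb)\le\beta[a,b]+\varepsilon.$$
Thus $\rho(a,b)\le\psi[a,b]$ for basic $\psi$, and this inequality passes to larger functions and to limits.

Conversely, take $\tilde a,\tilde b$ in stages, within $\varepsilon$ of $a,b$. Take a joint embedding $(p,q)$ of these stages with $d(p\tilde a,q\tilde b)<\rho(a,b)+3\varepsilon$. Restricting $p,q$ to generating tuples that extend $\tilde a,\tilde b$ gives a basic $\beta$ with $\beta[a,b]<\rho(a,b)+5\varepsilon$.

(d) Since $\varphi_\iota[a,\iota a]=0$, the "if" direction follows from (c). Suppose that $\iota$ is type-preserving. Given $a$ and $\varepsilon$, (c) gives $\beta$ with $\beta[a,\iota a]<\varepsilon$. By the Katětov inequalities,
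$$|\beta(a_i,v)-d(\iota a_i,v)|<\varepsilon\quad\text{for all }i\text{ and }v.$$
So the strict functions $\beta+\varepsilon$ approximate $\varphi_\iota$ pointwise. ∎

By (d), **the admissible embeddings are exactly the type-preserving embeddings**.

## 4. Proof of the Theorem

### Part (A)

By Lemmas 4 and 5(d), every type-preserving map is an admissible embedding. A rich $\mathcal K$-structure exists by Lemma 2. Any two are admissibly isomorphic, by Lemma 3 with empty tuples. It remains to show that each of (i)–(iv) is equivalent to richness.

**Rich ⇒ (i).** A strict $\varphi$ dominates some $\beta+\varepsilon$. Lemma 5(b) with $g=\mathrm{id}_M$ gives $\iota$ with $\varphi_\iota\le\beta+\varepsilon/2$. Then $\varphi_\iota\lhd\varphi$ by Lemma 5(a).

**(i) ⇒ (ii)** is trivial.

**(ii) ⇒ (iii).** Take $\iota$ from (ii). The conditions $\psi\lhd\varphi$ and $\psi[a,\iota a]<\varepsilon$ define an open neighbourhood of $\varphi_\iota$. It contains a strict $\psi$ by Lemma 5(d).

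**(iii) ⇒ rich.** Let $aa'$ lie in an object $A$, and let $\rho(a,b)<r$ and $\delta>0$. Lengthening $a'$, we may assume that $aa'$ generates $A$. By Lemma 5(a,c), some strict $\varphi$ has $\varphi[a,b]<r$. Decrease $\delta$ so that $\varphi[a,b]+\delta<r$.

By (iii), there are a strict $\psi\le\varphi$ and a tuple $cc'$ in $M$ with $\psi[aa',cc']<\delta$. Then $\rho(aa',cc')<\delta$ by Lemma 5(c), and $d(b,c)\le\psi[a,b]+\psi[a,c]<r$.

**Rich ⇒ (iv).** Universality is Lemma 3 with empty tuples. Homogeneity is Lemma 3 with $N=M$, because $\rho(\iota a,\eta a)=0$.

**(iv) ⇒ rich.** We prove the following statement, which gives richness on taking $cc'=\iota(aa')$.

> (∗) If $a$ lies in an object $A$, $b$ lies in $M$ and $\rho(a,b)<r$, then some admissible embedding $\iota:A\to M$ has $d(\iota a,b)<r$.

Moving $b$ and decreasing $r$ slightly, we may assume that $b$ lies in a stage $M_k$. Take morphisms $f:A\to C$ and $g:M_k\to C$ with $d(fa,gb)<r$. Universality gives an admissible $h:C\to M$.

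Apply homogeneity to $hg$ and the inclusion $M_k\to M$, using a generating tuple that extends $b$. We get an admissible automorphism $\alpha$ with $d(\alpha hgb,b)<r-d(fa,gb)$. Then $\iota=\alpha hf$ works. ∎

### Part (B)

Suppose that a $\mathcal K$-structure $M$ satisfies (i), (ii) or (iv). Then it satisfies (∗). For (iv), the argument just given did not use (Lim). For (i) or (ii), apply the hypothesis to a strict $\varphi$ with $\varphi[a,b]<r$.

So $M$ is rich, and any chain $N$ has a type-preserving map $\iota:N\to M$ by Lemma 3. By (∗) with $b=\iota a$, each restriction $\iota|_{N_k}$ is a pointwise limit of embeddings. It is therefore an embedding, because the interpretations in $M$ are continuous.

Thus $\iota N$ is the closure of an increasing union of substructures, and is itself a substructure. Pulling back its interpretations makes $N$ a $\mathcal K$-structure. Hence (Lim) holds. ∎

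## 5. The condition (Lim)

This section is not needed for the proof. Condition (Lim) is automatic when the language prescribes moduli of uniform continuity, and for C\*-algebras with a distinguished tracial state. So the applications in [M, JV] are unaffected by what follows.

The axiom CCP of [M] concerns $\rho$-Cauchy sequences $a^kb^k$ of *generating* tuples. It requires that $P(a^k)$ be Cauchy for each predicate symbol $P$, and that $a^kb^kF(a^k)$ be $\rho$-Cauchy for each function symbol $F$.

**Proposition 6.** *(Lim) is equivalent to CCP for arbitrary tuples in objects. In particular, it follows from CCP if every inclusion of a finitely generated substructure into an object is a morphism.*

*Proof.* Assume (Lim). A counterexample to CCP would have a subsequence that is still a counterexample and has summable consecutive $\rho$-distances. As in Lemma 4, morphisms carry this subsequence to a convergent sequence in one chain. This contradicts the continuity of the interpretations there.

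Conversely, let $(a^k)$ be a Cauchy sequence of tuples in the union of a chain. It is $\rho$-Cauchy, so $P(a^k)$ is Cauchy. For any two subsequences $(b^k)$ and $(c^k)$, the sequence
$$b^1b^1,\ b^1c^1,\ b^2b^2,\ b^2c^2,\ \dots$$
is $\rho$-Cauchy. By CCP it remains so when we append the value of $F$ on each half. By Lemma 1(c), the sequence $0,\ d(Fb^1,Fc^1),\ 0,\ d(Fb^2,Fc^2),\dots$ converges. Hence $F(a^k)$ is Cauchy. Maps that preserve Cauchy sequences extend continuously to completions, so (Lim) holds.

In the hereditary case, every tuple is at distance $0$ from the same tuple viewed in the object it generates. The two forms of CCP then agree. ∎

**Example 7.** *JEP, NAP, WPP and CCP for generating tuples do not imply that a Fraïssé limit exists.*

Let $L$ consist of one unary predicate $P$. The objects are the subspaces
$$A_k=\{1,\tfrac12,\dots,\tfrac1k\}\qquad\text{and}\qquad B_k=A_k\cup\{0\}$$
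of $\mathbb R$, with $P(0)=1$ and $P(1/j)=0$. The morphisms are the inclusions.

JEP and NAP are clear, and $\rho$ is the maximum distance in $\mathbb R^n$. For each $n$ there are only finitely many generating $n$-tuples, at positive distances from one another. So WPP and CCP hold. But $P$ is discontinuous on $\bigcup_kB_k$, so (Lim) fails. By part (B), there is no Fraïssé limit.

The implication (iii) ⇒ (i) also fails here. The $\mathcal K$-structure $\overline{\bigcup_k A_k}$, on which $P\equiv0$, is rich: take $cc'=aa'$ as tuples of reals. Richness implies (iii) without (Lim), by the argument of Section 4 with type-preserving maps in place of embeddings.

## 6. The application to UHF algebras

For completeness we recover the main application of [M]. The use of the Hilbert curve and of Hall's marriage theorem is Masumoto's.

Fix an infinite supernatural number $\nu$. The objects of $\mathcal K_\nu$ are the algebras $C([0,1]^p,\mathbb M_n)$ with $n\mid\nu$ and trace $\int\operatorname{tr}\,d\mu$, where $\mu$ is the image of Lebesgue measure $\lambda$ under a homeomorphism of the cube. The morphisms are the unital trace-preserving embeddings
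$$h\mapsto v\operatorname{diag}(h\circ t_1,\dots,h\circ t_k)v^*,$$
where $v$ is a unitary of the target and the $t_i$ are continuous.

**Corollary 8** (Masumoto). *$\mathcal K_\nu$ satisfies JEP, NAP, WPP and CCP. Its Fraïssé limit is the UHF algebra of type $\nu$.*

*Proof.* Choose divisors $n_0\mid n_1\mid\cdots$ of $\nu$ such that every divisor of $\nu$ divides some $n_j$. Let $U_j=C([0,1],\mathbb M_{n_j})$, with Lebesgue measure. Connect $U_j$ to $U_{j+1}$ using $v=1$ and $t_i(s)=(s+i-1)/k$, where $k=n_{j+1}/n_j$. By uniform continuity, each element of $U_j$ becomes nearly constant in late stages. So $U=\overline{\bigcup_j\mathbb M_{n_j}}$ is the UHF algebra of type $\nu$.

The Hilbert curve carries Lebesgue measure on $[0,1]$ to Lebesgue measure on $[0,1]^2$. Iterating it, composing with a homeomorphism and amplifying, we get a morphism from any object into some $U_j$. This gives JEP.

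Next, any two morphisms from an object into stages of $U$ agree approximately on a given tuple after conjugation by a unitary of a later stage. Indeed, in a late stage they are given by maps $s_1,\dots,s_k$ and $t_1,\dots,t_k$ whose ranges have diameter less than a prescribed $\delta$. Preservation of the trace means
$$k\mu=\sum_i(s_i)_*\lambda=\sum_i(t_i)_*\lambda.$$
For $I\subseteq\{1,\dots,k\}$ and $Z=\bigcup_{i\in I}\operatorname{ran}s_i$, it follows that
$$|I|\le k\mu(Z)\le\#\{i:\operatorname{ran}t_i\cap Z\ne\emptyset\}.$$
By Hall's theorem we can reorder the $t_i$ so that $\operatorname{ran}t_i$ meets $\operatorname{ran}s_i$ for each $i$. Then $s_i$ and $t_i$ are uniformly within $2\delta$, which proves the assertion.

Inner automorphisms are morphisms, so NAP follows. WPP holds because every tuple in an object is at $\rho$-distance $0$ from a tuple in the separable space $\bigcup_jU_j$, where $\rho\le d$. Condition (Lim) is automatic, and it gives CCP by Proposition 6.

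Finally, $U$ is rich. Let $aa'$ lie in an object and $b$ in a stage, with $\rho(a,b)<r$. Take a joint embedding $(f,g)$ into a stage of $U$ with $d(fa,gb)<r$. After conjugating both maps by one unitary, $gb$ is as close to $b$ as we wish. Then $cc'=f(aa')$ works. By Section 4, $U$ is the Fraïssé limit. ∎
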